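\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\mathbf{GL}}
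\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\dual}{^{\vee}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Quat}{\mathrm{Quat}}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title{Quadric surface bundles and composition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T\to S$ be any finite locally free morphism of degree 2. We prove
that flat families of quadric surfaces over $S$ with discriminant cover
$T$, and with arbitrary singular fibers, are equivalent to composition
algebras on $T$ that are locally free of rank 8 over $S$ and fiberwise
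generated by three elements. These algebras need not be flat over $T$.
A version with orientations covers all quaternary quadratic forms, and
so characterizes their even Clifford algebras by axioms, over every
scheme. The inverse functor finds the quadric inside a scheme of
Lagrangian subalgebras. As applications, we extend the bijection of
Auel, Parimala, and Suresh from regular surfaces to all schemes, and we
identify the generically regular quaternary forms on a regular scheme
with the self-dual quaternion orders of trivial corestriction.
\end{abstract}

\maketitle

\section*{Introduction}

Let $q:\EE\to\LL$ be a quadratic form of rank 4 on a scheme $S$, with
values in a line bundle. Attached to it are a family of quadric
surfaces $Q\subset\P(\EE)$ and an even Clifford algebra $\CC_0(q)$. The
latter lives on a double cover $T\to S$ branched along the
discriminant. When every singular fiber of $Q$ is a cone over a smooth
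conic (\emph{simple degeneration}), $\CC_0(q)$ is an Azumaya quaternion
algebra on $T$. Auel, Parimala, and Suresh \cite[Thm.~1]{APS} proved
that this gives a bijection onto the Azumaya quaternion algebras with
generically trivial corestriction. They assume that $S$ is regular and
integral of dimension $\leq 2$, that 2 is invertible, and that the
branch divisor is regular. Many natural families lie outside this
setting. A general web of quadrics in $\P^3_{\mathbb C}$, for instance,
contains ten pairs of planes. Above them $T$ has nodes, and $\CC_0(q)$
is not even locally free on $T$.

In this work we remove all hypotheses on the base, on the cover, and on
the degeneration. The main problem is to find the class of algebras
that replaces the Azumaya algebras. By a \emph{double cover} we mean
any finite locally free morphism $f:T\to S$ of degree 2. A
\emph{quaternionic algebra} on $T/S$ is a quasi-coherent unital
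$\OO_T$-algebra $\BB$, not assumed associative, with an
$\OO_T$-quadratic form $n:\BB\to\OO_T$ such that:
\begin{itemize}
\item[(Q1)] $f_*\BB$ is a locally free $\OO_S$-module of rank 8;
\item[(Q2)] $n(1)=1$ and $n(xy)=n(x)n(y)$;
\item[(Q3)] the polar form of $n$ induces an isomorphism
$\BB\to\mathscr{H}\!\mathit{om}_{\OO_T}(\BB,\OO_T)$.
\end{itemize}
This is the usual definition of a composition algebra, except that
local freeness is required only over $S$. We call $\BB$
\emph{primitive} if each geometric fiber of $f_*\BB$ is generated as an
algebra by three elements. This condition turns out to exclude a single
fiber, the commutative algebra $\ext^{\mathrm{even}}k^4$.

Let $\Quat(T/S)$ be the groupoid of primitive quaternionic algebras on
$T/S$. A \emph{family of quadric surfaces} is a flat, proper, finitely
presented morphism $Q\to S$ whose geometric fibers are isomorphic to
quadrics in $\P^3$, possibly reducible or nonreduced. It has a
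discriminant cover (see \S\ref{sec:clifford}). Let $\Quad(T/S)$ be the
groupoid of such families together with an identification of the
discriminant cover with $T$.

\begin{theoremintro}\label{thm:main}
For every scheme $S$ and every double cover $T\to S$, the even Clifford
algebra and the norm functor of \S\ref{sec:norm} are quasi-inverse
equivalences
$$
\xymatrix@C60pt{
\Quad(T/S)\ar@<1mm>[r]^{\CC_0} & \Quat(T/S)\ar@<1mm>[l]^{N_{T/S}}
}
$$
compatible with base change. For $\BB$ in $\Quat(T/S)$, consider the
scheme of rank $4$ subbundles of $f_*\BB$ that are unital subalgebras
and on which $n$ takes values in $\OO_S$. It is the disjoint union of
$N_{T/S}(\BB)$ and a Severi--Brauer scheme of relative dimension $3$.
\end{theoremintro}

The heart of the theorem is an existence statement: the axioms force a
primitive $\BB$ to be an even Clifford algebra, and in particular to be
associative. Forms that vanish at some points of $S$ do not define flat
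families. They are covered by Theorem~\ref{thm:oriented}, where
primitivity is replaced by a discrete datum that we call an
orientation. Some condition of this kind is necessary
(Example~\ref{ex:node}).

We give two applications. A family of quadric surfaces embeds
canonically in a Severi--Brauer scheme $P\to S$ (see
\S\ref{sec:families}). We call it a \emph{quadric surface bundle} when
$P$ is a projective bundle.

\begin{theoremintro}\label{thm:appl}
Let $T\to S$ be a double cover.
\begin{enumerate}
\item[(a)] Under Theorem~\ref{thm:main}, the families with simple
degeneration correspond to the Azumaya quaternion algebras $\BB$ on
$T$, and for these $[P]=\cores_{T/S}[\BB]$. Thus quadric surface
bundles with simple degeneration and discriminant cover $T$ are in
bijection with Azumaya quaternion algebras on $T$ of trivial
corestriction.
\item[(b)] Suppose that $S$ is regular and integral, of any dimension,
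and that $T\to S$ is generically \'etale. Then projective similarity
classes of rank $4$ forms with discriminant cover $T$, with arbitrary
degeneration, are in bijection with self-dual quaternion orders on $T$
of generically trivial corestriction. If $T$ is normal, the self-dual
orders are the maximal Cohen--Macaulay orders that are Azumaya in
codimension one.
\end{enumerate}
\end{theoremintro}

These results extend the exceptional isomorphism
${}^2\mathsf{A}_1=\mathsf{D}_2$, for which see \cite[\S15.B]{KMRT} over
fields. Gille--Neher--Ruether \cite{GNR} established it over any scheme
when $T\to S$ is \'etale, that is, for smooth quadrics. For ramified
covers, Kresch--Tschinkel \cite{KT} removed the bound on the dimension
in \cite{APS}, keeping the regularity hypotheses and the invertibility
of 2. They also allow ramified conic bundles on $T$, but the additional
degenerate fibers that they obtain are not quadrics.
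Theorem~\ref{thm:appl}(a) covers the smooth case and the case of cones
uniformly. Xie \cite{Xie} has studied the derived category of
$\CC_0(q)$ in the presence of fibers of corank 2. We know of no earlier
intrinsic description of the algebras that occur beyond simple
degeneration.

The proof proceeds as follows. Reducing $n$ modulo $\OO_S$ gives a
regular quadratic form of rank 8 on $S$, however degenerate $\BB$ may
be. The identity element is isotropic, so $\WW=1^\perp/\OO_S$ is
regular of rank 6. Its Lagrangians form two twisted projective
3-spaces, and multiplication defines a quadratic form on each
(\S\ref{sec:composition}). For $\CC_0(q)$ these two forms are $q$ and
$0$ (\S\ref{sec:clifford}). In general they determine the algebra
(\S\ref{sec:rigidity}), and near a point where one of them is nonzero
the other vanishes identically (\S\ref{sec:norm}). The applications are
in \S\ref{sec:simple} and \S\ref{sec:orders}.

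Finally, our results are the quaternary counterpart of the
correspondence between ternary forms and quaternion rings, due in
various degrees of generality to Gross--Lucianovic \cite{GL}, Venkata
Balaji \cite{Balaji}, Voight \cite{Voight}, and Chan--Ingalls
\cite{CI}. For binary forms see Wood \cite{Wood}. Our two quadratic
forms play the role of the canonical exterior form of \cite{GL,Voight},
and our three-generator condition parallels the two-generator condition
of \cite{CI}. The scheme of subalgebras in Theorem~\ref{thm:main} is an
associative analogue of the variety of Lagrangian subalgebras of
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ in Evens--Lu \cite{EL}. We use
the even Clifford algebra of Bichsel--Knus \cite{BK}.

\section{Families of quadric surfaces}\label{sec:families}

Throughout, $S$ is an arbitrary scheme unless we say otherwise, and
$\P(\EE)$ is the scheme of lines in $\EE$. For line bundle-valued
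quadratic forms $(\EE,q,\LL)$ we follow \cite[\S1]{APS}. The polar form
is $b_q(v,w)=q(v+w)-q(v)-q(w)$, and $q$ is \emph{regular} if $b_q$ is
perfect. A \emph{similarity} is a pair of isomorphisms, on $\EE$ and on
$\LL$, compatible with the forms. \emph{Projective similarity} also
allows one to replace $(\EE,\LL)$ by
$(\EE\otimes\NN,\LL\otimes\NN^{\otimes2})$ for a line bundle $\NN$.

\begin{defin}
A \emph{twisted quaternary form} on $S$ is a triple $(P,\MM,q)$, where
$P\to S$ is a Severi--Brauer scheme of relative dimension 3, $\MM$ is a
line bundle on $P$ of degree 2 on the geometric fibers, and
$q\in\Gamma(P,\MM)$. It is \emph{primitive} if $q$ is nonzero on every
fiber.
\end{defin}

A form $(\EE,q,\LL)$ of rank 4 gives the triple
$(\P(\EE),\OO(2)\otimes\LL,q)$. In this way projective similarity
classes are identified with the isomorphism classes of twisted forms
whose Brauer class $[P]$ is zero. Every pair $(P,\MM)$ is \'etale
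locally $(\P^3,\OO(2))$, which has automorphism group
$$
G=(\GL_4\times\Gm)/\{(c,c^2):c\in\Gm\}.
$$
So the stack of twisted quaternary forms is $[\A^{10}_\Z/G]$. Over an
algebraically closed field of any characteristic there are five such
forms:
\begin{equation}\label{eq:five}
X_1X_2+X_3X_4,\qquad X_1X_2+X_3^2,\qquad X_1X_2,\qquad X_1^2,\qquad 0.
\end{equation}
Simple degeneration means that only the first two occur as geometric
fibers.

\begin{prop}\label{prop:families}
Taking the zero scheme is an equivalence from primitive twisted
quaternary forms on $S$ to families of quadric surfaces over $S$.
\end{prop}

\begin{proof}
A primitive twisted form is the same thing as a relative effective
Cartier divisor $Q\subset P$ of degree 2. We must recover the embedding
canonically from a family $Q\to S$.

On a quadric surface over an algebraically closed field $k$ we have
$H^0(\OO)=k$ and $H^1(\OO)=H^2(\OO)=0$, and the dualizing sheaf is
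$\OO(-2)$. The Picard group is torsion-free: it is $\Z^2$ for a smooth
quadric and $\Z$ in the other three cases. By
\cite[\S\S8.3--8.4]{BLR}, $\Pic_{Q/S}$ is an \'etale algebraic space
over $S$. The space of square roots of the inverse of the relative
dualizing sheaf is then \'etale over $S$ with one point in each
geometric fiber. Hence it is a section of $\Pic_{Q/S}$.

\'Etale locally on $S$, this section is represented by a line bundle,
unique up to a line bundle from the base, that restricts to $\OO(1)$ on
the geometric fibers. By cohomology and base change, its direct image
is locally free of rank 4 and embeds $Q$ in a $\P^3$-bundle. Since $Q$
is flat, the image is a relative Cartier divisor of degree 2. These
embeddings are canonical, so they descend to $S$. If $Q$ was given as a
divisor in some $P$, the construction returns the given embedding.
\end{proof}

We next recall the Klein correspondence. Let $(\WW,\nu,\DD)$ be a
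regular quadratic form of rank 6. Let $\Lag(\WW)\to S$ be the scheme of
\emph{Lagrangians}, that is, rank 3 subbundles on which $\nu$ vanishes.
It is smooth of relative dimension 3, and its Stein factorization is an
\'etale double cover of $S$ \cite[\S2]{Deligne}. The part of
$\Lag(\WW)$ lying over a section of this cover is called a
\emph{ruling}. With $\UU$ the tautological subbundle, put
$$
\MM_\WW=\det\UU\dual\otimes\DD .
$$

A vector bundle $\EE$ of rank 4 and a line bundle $\LL$ give the
example
\begin{equation}\label{eq:klein}
\WW=\ext^2\EE\otimes\LL^{-1},\qquad \nu=-\pf,\qquad
\DD=\det\EE\otimes\LL^{-2},
\end{equation}
where the pfaffian $\pf$ has polar form $x\wedge y$. A line $\langle
v\rangle\subset\EE$ gives the Lagrangian $(v\wedge\EE)\otimes\LL^{-1}$,
and a hyperplane $H\subset\EE$ gives $\ext^2H\otimes\LL^{-1}$. These
define closed immersions with disjoint images, whence
$$
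\Lag(\WW)=\P(\EE)\sqcup\P(\EE\dual).
$$
The rule
\begin{equation}\label{eq:det}
(v\wedge e_2)\wedge(v\wedge e_3)\wedge(v\wedge e_4)\longmapsto
v^{\otimes2}\otimes(v\wedge e_2\wedge e_3\wedge e_4)
\end{equation}
identifies the restriction of $\MM_\WW$ to $\P(\EE)$ with
$\OO(2)\otimes\LL$, functorially in $(\EE,\LL)$.

\begin{prop}\label{prop:klein}
The functor $(\WW,\nu,\DD,P)\mapsto(P,\MM_\WW|_P)$ is fully faithful.
Here the source consists of regular forms of rank $6$ with a ruling
$P$, with the similarities that preserve the rulings. The target
consists of Severi--Brauer schemes of relative dimension $3$ with a
line bundle of degree $2$.
\end{prop}

\begin{proof}
Regular forms of rank 6 are \'etale locally hyperbolic, and a
reflection exchanges the two rulings. So every object is locally
\eqref{eq:klein}, with $\EE$ and $\LL$ free and $P=\P(\EE)$. Let $G'$
be its sheaf of automorphisms. We must show that $G'\to G$ is an
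isomorphism. The functoriality of \eqref{eq:klein} and \eqref{eq:det}
provides a section.

An element $g$ of the kernel preserves every $v\wedge\EE$. Taking
intersections, it preserves the line spanned by $v\wedge v'$ whenever
$v,v'$ are part of a basis. Applying this to $e_i\wedge e_j$ and
$e_i\wedge(e_j+e_k)$ shows that $g$ is a scalar $c$ on $\WW$. It then
acts on $\DD$ by $c^2$ and on $\MM_\WW$ by $c^{-3}c^2$. Hence $c=1$.
\end{proof}

\section{Composition algebras on double covers}\label{sec:composition}

Let $(\BB,n)$ be a quaternionic algebra on $T/S$. The constructions of
this section are local, so we use affine notation: $S=\Spec R$,
$T=\Spec Z$, and $B$ is the module of sections of $\BB$. We do not
assume that $Z\to B$ is injective. Let $s:Z\to D=Z/R$ be the
projection. The $R$-module $D$ is invertible. Write $b$ for the polar
form of $n$, and put
$$
t(x)=b(x,1),\qquad \bar x=t(x)\cdot1-x,\qquad \nu=s\circ n,\qquad
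\beta=s\circ b .
$$

\begin{lemma}\label{lem:regular}
Given \textup{(Q1)}, condition \textup{(Q3)} holds if and only if the
$R$-quadratic form $\nu:B\to D$ is regular. Quaternionic algebras are
stable under base change on $S$.
\end{lemma}

\begin{proof}
In a local basis $1,z$ of $Z$, the pairing $(a,a')\mapsto s(aa')$ has
Gram matrix
$\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. Thus
$Z\cong\Hom_R(Z,D)$, and composition with $s$ is an isomorphism
$\Hom_Z(B,Z)\to\Hom_R(B,D)$. This proves the first claim, and shows
that (Q3) is stable under base change. The remaining identities are
linear or quadratic in each variable, so they persist under base
change by polarization.
\end{proof}

We need the classical identities of composition algebras, cf.\
\cite[Ch.~1]{SV}. Their proofs do not use projectivity over $Z$.
Polarizing (Q2) gives
\begin{equation}\label{eq:sim}
b(xy,xw)=n(x)b(y,w)=b(yx,wx).
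\end{equation}
Polarizing this in $x$, with the new variable equal to 1, gives
\begin{equation}\label{eq:adj}
b(xy,w)=b(y,\bar xw),\qquad b(yx,w)=b(y,w\bar x).
\end{equation}
By \eqref{eq:sim}, \eqref{eq:adj}, and (Q3), we have $\bar
x(xw)=n(x)w$. Hence
\begin{equation}\label{eq:quad}
x^2=t(x)x-n(x)\cdot1,\qquad \bar x(yw)+\bar y(xw)=b(x,y)w .
\end{equation}

Since $n(1)=1$, the element $1\in B$ is nonzero in every fiber over
$S$, and $\nu(1)=0$. Put
$$
B^\circ=\{x\in B:\beta(x,1)=0\}=\{x\in B:t(x)\in R\},\qquad
W=B^\circ/R .
$$
Then $\nu$ induces a regular form $(W,\nu,D)$ of rank 6. We write
$(\WW,\nu,\DD)$ for its global version. Define a trilinear form on
$B^\circ$ by
$$
\theta(x,y,w)=\beta(xy,w).
$$
As $t$ takes values in $R$ on $B^\circ$, equations \eqref{eq:sim} and
\eqref{eq:adj} give
\begin{gather}
\theta(x,y,x)=t(y)\nu(x),\qquad \theta(x,y,y)=t(x)\nu(y),
\label{eq:alt}\\
\theta(1,x,y)=\theta(x,1,y)=-\theta(x,y,1)=\beta(x,y).
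\label{eq:unit}
\end{gather}

Let $U\subset W$ be a Lagrangian, with preimage $\widetilde U\subset
B^\circ$. By \eqref{eq:alt}, $\theta$ is alternating on $\widetilde U$.
By \eqref{eq:unit}, it descends to a linear map $\ext^3U\to D$. This
construction commutes with base change, so it applies to the
tautological Lagrangian.

\begin{defin}
The \emph{exterior form} of $\BB$ is the resulting section
$\omega_\BB\in\Gamma(\Lag(\WW),\MM_\WW)$.
\end{defin}

\begin{lemma}\label{lem:subalgebras}
The zero scheme of $\omega_\BB$ is the scheme of rank $4$ subbundles of
$f_*\BB$ that are unital subalgebras and on which $n$ takes values in
$\OO_S$.
\end{lemma}

\begin{proof}
The rank 4 subbundles that contain 1 and on which $\nu$ vanishes are
exactly the $\widetilde U$. Each is its own orthogonal complement for
$\beta$. So it is closed under multiplication if and only if $\theta$
vanishes on it.
\end{proof}

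\section{The even Clifford algebra with arbitrary degeneration}
\label{sec:clifford}

The center of an even Clifford algebra does not commute with base
change. We therefore define the discriminant cover by pulling it back
from the universal form.

\begin{prop}\label{prop:clifford}
Every twisted quaternary form $(P,\MM,q)$ on $S$ has an associated
double cover $T\to S$, and its even Clifford algebra $\CC_0(q)$ is a
quaternionic algebra on $T/S$. This construction is functorial and
commutes with base change. Moreover:
\begin{enumerate}
\item[(a)] $P$ is canonically a ruling of $\Lag(\WW)$, and
$(P,\MM_\WW|_P,\omega_{\CC_0(q)}|_P)$ is canonically isomorphic to
$(P,\MM,q)$;
\item[(b)] $\omega_{\CC_0(q)}$ vanishes on the other ruling;
\item[(c)] the discriminant of $T/S$ is locally $\det b_q$.
\end{enumerate}
\end{prop}

We call $T\to S$ the \emph{discriminant cover} of $q$. In the primitive
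case, we also call it the discriminant cover of the family $\{q=0\}$.

\begin{proof}
Let $q:E\to L$ be the universal form, over the polynomial ring $R$ in
ten variables over $\Z$. Here $E=R^4$ and $L=R$, with their actions of
$\GL_4\times\Gm$. The even Clifford algebra $C$ has basis $1$, the
$e_ie_j$ with $i<j$, and $u=e_1e_2e_3e_4$. It has a canonical
filtration $R\subset F\subset C$ with
$$
F/R=\ext^2E\otimes L^{-1},\qquad C/F=\det E\otimes L^{-2}.
$$
Let $\tau:C\to C/F$ be the projection. The reversal involution $\sigma$
acts on the three graded pieces by $1,-1,1$. Put
$$
Z=\{x\in C:\sigma(x)=x\},\qquad z=u+\sigma(u),\qquad n(x)=x\sigma(x).
$$

We claim that $Z=R\oplus Rz$. Since 2 is a nonzerodivisor, $Z\cap F=R$.
Reordering $e_4e_3e_2e_1$ shows that $z-2u$ lies in $F$, and that its
six coordinates in $F/R$ are the $\pm b_q(e_i,e_j)$. Let $x\in Z$ and
write $\tau(x)=a\tau(u)$. Then $2x-az\in Z\cap F=R$, so 2 divides
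$a\,b_q(e_1,e_2)$ in the polynomial ring $R$. Hence $a=2a'$, and
$x-a'z\in Z\cap F=R$. This proves the claim. It also shows that
$\tau/2$ identifies $D=Z/R$ with $C/F$.

Over the fraction field, choose an orthogonal basis $e_1',\dots,e_4'$
with the same exterior product as $e_1,\dots,e_4$. Then $z$ differs by
a scalar from $2e_1'e_2'e_3'e_4'$. This element is central, so $Z$ is
central, and therefore a subalgebra. The discriminant of $Z$ is
$16\prod_iq(e_i')=\det b_q$, which gives (c). Since $n$ takes values in
the central subalgebra $Z$, it is $Z$-quadratic and multiplicative.

As $\tau\sigma=\tau$, we have $\beta(x,y)=\tau(x\sigma(y))$. The Gram
matrix of $\beta$ is block antitriangular, and its antidiagonal blocks
are, up to sign, the perfect pairings given by the exterior product.
Thus $\nu$ is regular, and $(C,n)$ is quaternionic by
Lemma~\ref{lem:regular}. We have $C^\circ=F$ and $2\nu(x)=-x\wedge x$
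for $x\in F/R$. So $(W,\nu,D)$ is the form \eqref{eq:klein}.

Similarities respect $\sigma$ and the filtration, and the formation of
$Z$ as a kernel commutes with flat base change. Hence all of this
structure is $\GL_4\times\Gm$-equivariant. The elements $(c,c^2)$ act
trivially, so it descends to $[\A^{10}_\Z/G]$. Pulling back defines it
for every twisted form, and makes $P$ a ruling with $\MM_\WW|_P=\MM$.

It remains to compute the exterior form. We may do so at points with
values in any ring, and after localizing. For a hyperplane $H\subset
E$, the preimage of $\ext^2H$ in $F$ is the subalgebra $\CC_0(q|_H)$.
So (b) follows from Lemma~\ref{lem:subalgebras}. For any basis
$e_1,\dots,e_4$ we have
\begin{equation}\label{eq:product}
(e_1e_i)(e_1e_j)=b_q(e_1,e_i)\,e_1e_j-q(e_1)\,e_ie_j .
\end{equation}
Since $\beta(x,y)=-x\wedge y$ on $W$, it follows that
$$
\theta(e_1e_2,e_1e_3,e_1e_4)=q(e_1)\,e_1\wedge e_2\wedge e_3\wedge e_4.
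$$
By \eqref{eq:det}, this says that the exterior form equals $q$ on
$\P(E)$, proving (a).
\end{proof}

\begin{remark}
If $2=0$ and $b_q=0$, then $z$ maps to zero in $\CC_0(q)$. This is why
we keep $T$ and $n$ as part of the data, and do not require
$\OO_T\to\BB$ to be injective.
\end{remark}

\section{Recovering the multiplication}\label{sec:rigidity}

An isomorphism between quaternionic algebras on $T/S$ and on $T'/S$
consists of an $S$-isomorphism of the covers and a compatible
isomorphism of algebras preserving $n$. The main result of this section
says that the exterior form remembers all of this structure.

\begin{theorem}\label{thm:rigidity}
Let $\BB$ and $\BB'$ be quaternionic algebras on $T/S$ and $T'/S$.
Every similarity $(\WW,\nu,\DD)\to(\WW',\nu',\DD')$ that carries
$\omega_\BB$ to $\omega_{\BB'}$ is induced by a unique isomorphism
$(T,\BB,n)\to(T',\BB',n')$.
\end{theorem}

Because it includes uniqueness, the assertion is \'etale local on $S$.
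So we may work over a ring $R$ and fix a \emph{frame}. By this we mean
a trivialization $D=R$ and a basis $x_1,x_2,x_3,y_1,y_2,y_3$ of $W$ in
which
$$
\nu\Bigl(\sum_i a_ix_i+a_i'y_i\Bigr)=\sum_i a_ia_i' .
$$
Indices are read modulo 3. We say that $x_i$ and $y_i$ have
\emph{index} $i$, and we write $x_i^*=y_i$ and $y_i^*=x_i$.

\begin{lemma}\label{lem:normal}
The frame lifts uniquely to elements $x_i,y_i\in B^\circ$ such that
$$
\theta(x_i,x_{i+1},y_{i+1})=\theta(y_i,x_{i+1},y_{i+1})=0
\qquad\text{for all }i .
$$
Let $W_0$ be their span. There is a unique $u\in B$ with
$\beta(u,W_0)=0$, $\beta(1,u)=1$, and $\nu(u)=0$. We have $B=R\oplus
W_0\oplus Ru$.
\end{lemma}

\begin{proof}
Start with arbitrary lifts, and let $e$ have index $i$. By
\eqref{eq:unit}, $\theta(e,x_{i+1},y_{i+1})$ does not depend on the
lifts of $x_{i+1}$ and $y_{i+1}$. It increases by $c$ when $e$ is
replaced by $e+c$, for $c\in R$. This proves the first assertion.

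The orthogonal complement of $W_0$ is a regular plane containing the
unimodular isotropic vector 1. Choose $u_0$ in it with
$\beta(1,u_0)=1$. Then $1,u_0$ is a basis of this plane, the other
choices are the $u_0+c$, and $\nu(u_0+c)=\nu(u_0)+c$. Exactly one of
them is isotropic.
\end{proof}

We call $1,x_i,y_i,u$ the \emph{normal basis}. We say that a quantity
is \emph{determined} if its expression in the normal basis is the same
for any two framed algebras over $R$ with the same exterior form. Thus
$\nu$ and $\beta$ are determined. So is the value of $\theta$ on any
basis of a Lagrangian of $W_0$.

\begin{lemma}\label{lem:theta}
The restrictions of $t$ and $\theta$ to $W_0$ are determined.
\end{lemma}

\begin{proof}
Let $e,p,r$ be basis vectors of $W_0$ with three distinct indices. They
span a Lagrangian, so $\theta(e,p,r)$ is determined. The vectors $e$,
$p+r$, $r^*-p^*$ also span a Lagrangian, and
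$$
\theta(e,p+r,r^*-p^*)=\theta(e,p,r^*)-\theta(e,r,p^*)
+\theta(e,r,r^*)-\theta(e,p,p^*).
$$
Hence $\theta(e,r,r^*)-\theta(e,p,p^*)$ is determined.

Let $e$ have index $i$. Taking $p=x_{i+1}$ and using
Lemma~\ref{lem:normal}, we find that $\theta(e,r,r^*)$ is determined
for both vectors $r$ of index $i+2$. It follows that $\theta(e,p,p^*)$
is determined for both vectors $p$ of index $i+1$. Polarizing
\eqref{eq:alt} gives
$$
t(e)=\theta(e,p,p^*)+\theta(e,p^*,p),
$$
so $t$ is determined on $W_0$.

Now take two framed algebras with the same exterior form. By
\eqref{eq:alt}, the difference of their forms $\theta$ is alternating
on $W_0$. Three distinct basis vectors either have distinct indices or
are, in some order, of the form $e,p,p^*$. The difference vanishes in
both cases, so it is zero.
\end{proof}

\begin{lemma}\label{lem:mult}
For $x\in B^\circ$, left and right multiplication by $x$ on $B$ are
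determined.
\end{lemma}

\begin{proof}
We may assume that $x\in W_0$. For $y\in W_0$, equation \eqref{eq:unit}
lets us write
\begin{equation}\label{eq:xy}
xy=c(x,y)+m(x,y)-\beta(x,y)u,\qquad c(x,y)\in R,\quad m(x,y)\in W_0 .
\end{equation}
The bilinear map $m$ is determined, because
$\beta(m(x,y),w)=\theta(x,y,w)$ for $w\in W_0$.

Suppose that $\nu(x)=\nu(y)=0$. Then $n(x)$ and $n(y)$ lie in $R$,
hence so does $n(xy)$. Therefore
$$
0=\nu(xy)=\nu(m(x,y))-c(x,y)\beta(x,y).
$$
So $c(x,y)$ is determined if moreover $\beta(x,y)=1$. Apply this with
$x=e$ a basis vector, and with $y$ one of
$$
e^*,\qquad e^*+p,\qquad e^*+e+p-p^*,
$$
where $p$ runs over the four basis vectors whose index differs from
that of $e$. These vectors $y$ are isotropic, satisfy $\beta(e,y)=1$,
and span $W_0$. Hence $c$ is determined, and with it the product of any
two elements of $B^\circ$.

It remains to treat $xu$ and $ux$. The element $\bar x\in B^\circ$ is
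determined by Lemma~\ref{lem:theta}. For $w\in B^\circ$, equations
\eqref{eq:adj} and \eqref{eq:sim} give
\begin{gather*}
\beta(xu,w)=\beta(u,\bar xw),\qquad \beta(ux,w)=\beta(u,w\bar x),\\
\beta(xu,u)=\beta(ux,u)=t(x)\nu(u)=0 .
\end{gather*}
Since $\beta$ is perfect, $xu$ and $ux$ are determined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Put $z=b(x_1,y_1)\in Z$. Then $s(z)=1$, so $1,z$ is a basis of $Z$. We
express all elements of $Z$ in this basis. By \eqref{eq:quad},
$$
zw=\bar x_1(y_1w)+\bar y_1(x_1w)\qquad\text{for }w\in B.
$$
So the action of $z$ on $B$ is determined, by Lemma~\ref{lem:mult}.
Hence so are the quantities
\begin{equation}\label{eq:moments}
s(z^jb(x,y))=\beta(z^jx,y)\qquad\text{for }x,y\in B\text{ and }j\geq0.
\end{equation}
Taking $(x,y)=(x_1,y_1)$ shows that $s(z^2)$ and $s(z^3)$ are
determined. If $z^2=\alpha z+\gamma$, these equal $\alpha$ and
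$\alpha^2+\gamma$. So the multiplication of $Z$ is determined. An
element $a\in Z$ can be read off from $s(a)$ and $s(za)$. Thus
\eqref{eq:moments} determines $b$, and hence $t$, on all of $B$.

For a basis vector $e$ of $W_0$ we have $n(e)\in R$ and $n(e)\cdot1=\bar
ee$. Since $R\to B$ is injective, $n(e)$ is determined. So are $n(1)=1$
and $n(x_1y_1)=n(x_1)n(y_1)$. By \eqref{eq:xy}, the elements
$1,x_i,y_i,x_1y_1$ form a basis of $B$. As $b$ is determined, so is
$n$. The one remaining product is $u^2=t(u)u-n(u)\cdot1$, and it is now
determined as well.

Finally, transport the frame of $B$ to $B'$ by the given similarity. We
have shown that the linear maps matching the normal bases of $B$ and
$B'$, and the bases $1,z$ and $1,z'$ of $Z$ and $Z'$, form an
isomorphism. It induces the given similarity. Any isomorphism inducing
this similarity preserves the conditions of Lemma~\ref{lem:normal}, and
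so coincides with this one.
\end{proof}

\section{The norm functor $N_{T/S}$ for arbitrary covers}\label{sec:norm}

\begin{defin}
An \emph{orientation} of a quaternionic algebra $\BB$ on $T/S$ is a
ruling $P\subset\Lag(\WW)$ such that $\omega_\BB$ vanishes on the other
ruling. Equivalently, the other ruling consists of subalgebras. The
\emph{norm} of the oriented algebra is the twisted quaternary form
$$
N_{T/S}(\BB)=(P,\MM_\WW|_P,\omega_\BB|_P).
$$
When this form is primitive, we use the same notation for its zero
scheme.
\end{defin}

By Proposition~\ref{prop:clifford}, every even Clifford algebra is
canonically oriented. The following theorem has no hypothesis on the
scheme or on the form.

\begin{theorem}\label{thm:oriented}
For every scheme $S$, the even Clifford algebra and the norm are
quasi-inverse equivalences between twisted quaternary forms on $S$ and
oriented quaternionic algebras on double covers of $S$. Both commute
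with base change.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:clifford}, the norm of $\CC_0(q)$ is naturally
isomorphic to $q$. It therefore suffices to show that the norm is fully
faithful. Consider an isomorphism between the norms of $(\BB,P)$ and
$(\BB',P')$. By Proposition~\ref{prop:klein}, it comes from a unique
similarity $\WW\to\WW'$ carrying $P$ to $P'$. This similarity matches
the exterior forms on $P$ and $P'$ by assumption. It matches them on
the other rulings because there both are zero. By
Theorem~\ref{thm:rigidity}, it comes from a unique isomorphism of
quaternionic algebras.
\end{proof}

We now show that orientations usually exist and are unique. \'Etale
locally we may identify $\WW$ with \eqref{eq:klein}, with $\EE$ and
$\LL$ free. Then $\omega_\BB$ is a pair $(q_+,q_-)$ of quadratic forms,
on $\EE$ and on $\EE\dual$.

\begin{lemma}\label{lem:incidence}
The product $q_+(v)q_-(\xi)$ vanishes on the incidence scheme
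$$
I=\{\xi(v)=0\}\subset\P(\EE)\times_S\P(\EE\dual).
$$
If one of $q_+$, $q_-$ is nonzero on every fiber, then the other is
zero.
\end{lemma}

\begin{proof}
Take a point of $I$ with values in any ring. Locally we may choose a
basis with $v=e_1$ and $\ker\xi=\langle e_1,e_2,e_3\rangle$. There is a
frame with
$$
x_1=e_1\wedge e_2,\qquad x_2=e_1\wedge e_3,\qquad x_3=e_1\wedge e_4,
\qquad y_3=-e_2\wedge e_3 .
$$
The Lagrangians of $v$ and $\xi$ are $\langle x_1,x_2,x_3\rangle$ and
$\langle x_1,x_2,y_3\rangle$. Lift the frame to $B^\circ$. By
\eqref{eq:alt} and \eqref{eq:unit}, the product $x_1x_2$ is orthogonal
to $1$, $x_1$, and $x_2$. So it lies in $B^\circ$, and its image in $W$
has no component along $y_1$ or $y_2$. Thus
$$
\nu(x_1x_2)=\theta(x_1,x_2,x_3)\,\theta(x_1,x_2,y_3),
$$
which is $q_+(v)q_-(\xi)$ up to a unit. On the other hand,
$n(x_1x_2)=n(x_1)n(x_2)$ lies in $R$, so $\nu(x_1x_2)=0$. This proves
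the first assertion.

The scheme $I$ is smooth over $S$ with geometrically integral fibers.
Suppose that $q_+$ is nonzero on every fiber. Its pullback to $I$ is
then a nonzerodivisor on every fiber, hence a nonzerodivisor
\cite[11.3.7]{EGA}. So $q_-$ pulls back to zero on $I$. Since
$I\to\P(\EE\dual)$ is a projective bundle, $q_-=0$. The other case is
symmetric.
\end{proof}

\begin{prop}\label{prop:orient}
Let $\BB$ be a quaternionic algebra on $T/S$.
\begin{enumerate}
\item[(a)] If $\omega_\BB$ is nonzero on every fiber of
$\Lag(\WW)\to S$, then $\BB$ has a unique orientation.
\item[(b)] The hypothesis of \textup{(a)} holds if and only if $\BB$ is
primitive, if and only if no geometric fiber of $f_*\BB$ is isomorphic
to the algebra $\ext^{\mathrm{even}}k^4$.
\item[(c)] If $S$ is normal and integral and the generic fiber of $\BB$
is primitive, then $\BB$ has a unique orientation.
\end{enumerate}
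\end{prop}

\begin{proof}
In (a), each point has an \'etale neighborhood on which one of $q_\pm$
is nonzero on every fiber. By Lemma~\ref{lem:incidence}, its ruling is
an orientation there, and it is clearly the only one. By uniqueness,
these local orientations descend.

For (b), we may work over an algebraically closed field $k$. Then $\BB$
has an orientation, by (a) if $\omega_\BB\neq0$ and trivially
otherwise. By Theorem~\ref{thm:oriented} we have $\BB\cong\CC_0(q)$,
and $q=0$ if and only if $\omega_\BB=0$. The algebra
$\CC_0(0)=\ext^{\mathrm{even}}k^4$ needs six generators. If $q\neq0$,
choose a basis with $q(e_1)\neq0$. Then $e_1e_2$, $e_1e_3$, $e_1e_4$
generate $\CC_0(q)$, by \eqref{eq:product}.

In (c), the generic orientation is a rational section of an \'etale
double cover of $S$. As $S$ is normal, it extends uniquely to a ruling.
The other ruling is flat over $S$, and $\omega_\BB$ vanishes on its
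generic fiber, hence on all of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:orient}, a primitive algebra has exactly one
orientation, and an oriented algebra is primitive if and only if its
norm is. So Theorem~\ref{thm:oriented} restricts to an equivalence
between primitive twisted forms and primitive quaternionic algebras on
double covers of $S$. By Proposition~\ref{prop:families}, the former
are the families of quadric surfaces. Under this equivalence, the cover
carrying the algebra is the discriminant cover. Fixing an
identification of it with $T$ gives the first assertion. The second is
Lemma~\ref{lem:subalgebras}.
\end{proof}

The proof of Proposition~\ref{prop:orient}(b), together with
\eqref{eq:five}, also gives a degenerate version of Hurwitz's theorem.

\begin{cor}\label{cor:five}
Over an algebraically closed field there are exactly five quaternionic
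algebras up to isomorphism, namely the even Clifford algebras of the
forms \eqref{eq:five}.
\end{cor}

Over reduced rings we can also describe the algebras that have no
orientation. Write $q_+\otimes q_-=0$ if each coefficient of $q_+$
annihilates each coefficient of $q_-$.

\begin{prop}\label{prop:pairs}
Over any ring $R$, every pair $(q_+,q_-)$ with $q_+\otimes q_-=0$ is
the exterior form of a framed quaternionic algebra, unique up to unique
isomorphism. If $R$ is reduced, every framed quaternionic algebra
arises in this way.
\end{prop}

\begin{proof}
Let $R_\pm$ be the polynomial ring over $\Z$ in the coefficients of
$q_\pm$. The universal ring for such pairs is the fiber product
$R_0=R_+\times_\Z R_-$ over the origins. The universal even Clifford
algebra realizes $(q_+,0)$ over $R_+$. Exchanging $x_3$ and $y_3$ in
its frame exchanges the rulings, so $(0,q_-)$ is realized over $R_-$.

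By the proof of Theorem~\ref{thm:rigidity}, the structure constants of
these two algebras, in their normal bases and the bases $1,z$, agree at
the origin. They therefore define structure constants in $R_0$. The
required identities hold because $R_0\subset R_+\times R_-$, and $\nu$
is hyperbolic in the normal basis. This proves existence, and
uniqueness is Theorem~\ref{thm:rigidity}. Finally, for any framed
algebra, one of $q_\pm$ vanishes at each point by
Lemma~\ref{lem:incidence}. So $q_+\otimes q_-=0$ if $R$ is reduced.
\end{proof}

\begin{example}\label{ex:node}
Let $k$ be a field and $R=k[a,a']/(aa')$. Take $q_+=aq$ and $q_-=a'q'$,
with $q$ and $q'$ regular over $k$. The resulting quaternionic algebra
is primitive away from the origin. Its orientations on the two
punctured branches are opposite rulings. So it has no orientation, and
is not of the form $\CC_0(q'')$, even \'etale locally at the origin.
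Thus primitivity cannot simply be dropped, and ``normal'' cannot be
weakened to ``reduced'' in Proposition~\ref{prop:orient}(c).
\end{example}

\section{Simple degeneration over schemes}\label{sec:simple}

An Azumaya quaternion algebra on $T$ is quaternionic, with $n=\Nrd$. No
other $n$ is possible. Indeed, let $1,e_1,e_2,e_3$ be a local
$\OO_T$-basis. Then \eqref{eq:quad} forces $n=\Nrd$ on $e_i$, on
$1+e_i$, and on $e_i+e_j$ for $i\neq j$. Together with $n(1)=1$, these
values determine $n$.

Since $f$ is finite, $H^2(T,\Gm)=H^2(S,f_*\Gm)$ in the \'etale
topology. The norm $\Nm:f_*\Gm\to\Gm$ therefore induces a
\emph{corestriction}
$$
\cores_{T/S}:H^2(T,\Gm)\to H^2(S,\Gm),
$$
which is the usual one when $f$ is \'etale.

We compute $N_{T/S}$ on a matrix algebra using the classical model of
hermitian matrices, cf.\ \cite[Ch.~V]{Knus}. Let $\iota$ be the
standard involution of $Z/R$, so that $c\,\iota(c)=\Nm(c)$. Put
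$$
E=\left\{\begin{pmatrix}a&c\\ \iota(c)&d\end{pmatrix}:
a,d\in R,\ c\in Z\right\},\qquad q=\det=ad-\Nm(c).
$$
An element $g\in\GL_2(Z)$ acts on $E$ by the similarity
$\rho(g)h=g\,h\,\iota(g)^t$, with multiplier $\Nm(\det g)$.

\begin{lemma}\label{lem:hermitian}
There is a canonical isomorphism of quaternionic algebras
$\CC_0(q)\cong M_2(Z)$, under which $\rho(g)$ induces conjugation by
$g$.
\end{lemma}

\begin{proof}
Write $h^\#$ for the adjugate of $h$. Since $hh^\#=h^\#h=q(h)$, there
is an $R$-algebra homomorphism $\psi:\CC_0(q)\to M_2(Z)$ with
$\psi(h\cdot h')=hh'^{\#}$. Its image contains $E$, which generates
$M_2(Z)$ as an $R$-algebra. Both sides are locally free of rank 8, so
$\psi$ is an isomorphism. It carries $\sigma$ to $\#$.

Let $\Spec Z'$ be the discriminant cover of $q$. Then $\psi$ induces a
homomorphism $j$ from $Z'$ to the center $Z$, and
$j(n(x))=\psi(x)\psi(x)^\#=\det\psi(x)$. By polarization, the image of
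$j$ contains the trace of every matrix. So $j$ is surjective, hence an
isomorphism. The last assertion follows from
\[
(\rho(g)h)(\rho(g)h')^\#=\Nm(\det g)\,g\,hh'^{\#}g^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:appl}\textup{(a)}]
Over an algebraically closed field $k$, the algebra $Z$ is $k\times k$
or $k[\epsilon]/(\epsilon^2)$. The corresponding form $ad-\Nm(c)$ is
equivalent to the first or the second form in \eqref{eq:five}.

An Azumaya quaternion algebra $\BB$ on $T$ splits \'etale locally on
$S$, because a finite algebra over a strictly henselian local ring is a
product of such rings. It is primitive by
Proposition~\ref{prop:orient}(b), and its norm has simple degeneration
by Lemma~\ref{lem:hermitian}. Conversely, suppose that $q$ has simple
degeneration. By the same lemma, each geometric fiber of $\CC_0(q)$
over $S$ is a $2\times2$ matrix algebra over the corresponding fiber of
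$T$. As $\CC_0(q)$ is flat over $S$, it is flat over $T$ by the
fiberwise criterion \cite[11.3.10]{EGA}. Hence it is Azumaya.

By Lemma~\ref{lem:hermitian}, the torsor defining $P$ is obtained from
the $f_*\PGL_2$-torsor defining $\BB$ through the right vertical arrow
of the diagram
$$
\xymatrix@R=18pt{
1\ar[r]& f_*\Gm\ar[r]\ar[d]^{\Nm}& f_*\GL_2\ar[r]\ar[d]^{\rho}&
f_*\PGL_2\ar[r]\ar[d]&1\\
1\ar[r]& \Gm\ar[r]& \GL(\EE)\ar[r]& \PGL(\EE)\ar[r]&1
}
$$
of \'etale sheaves on $S$, where $\EE$ is the sheaf of hermitian
matrices. The rows are central extensions. Comparing their coboundary
maps gives $[P]=\cores_{T/S}[\BB]$. Finally, $P$ is a projective bundle
if and only if $[P]=0$.
\end{proof}

\begin{remark}\label{rem:APS}
Under simple degeneration $\OO_T$ is the center of $\CC_0(q)$, so our
discriminant cover is that of \cite{APS}. If $S$ is regular and
integral with function field $K$, then $\Br(S)\to\Br(K)$ is injective
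\cite[\S1]{Brauer}. Trivial and generically trivial corestriction then
mean the same, and we recover \cite[Thm.~1]{APS}. The identification of
the discriminant cover with $T$ must be counted as part of the data,
since $\BB$ and $\iota^*\BB$ give isomorphic $S$-schemes.
\end{remark}

\section{Self-dual quaternion orders}\label{sec:orders}

Let $S$ be integral with function field $K$. Suppose that the generic
fiber of $T\to S$ is the spectrum of an \'etale $K$-algebra $K'$. By a
\emph{quaternion order} on $T$ we mean a quasi-coherent
$\OO_T$-subalgebra $\BB$ of an Azumaya quaternion $K'$-algebra $\BB_K$,
such that $f_*\BB$ is locally free of rank 8. When $S$ is regular, the
Auslander--Buchsbaum formula shows that these are exactly the maximal
Cohen--Macaulay orders. We call $\BB$ \emph{self-dual} if
$$
\Nrd(\BB)\subset\OO_T\qquad\text{and}\qquad
\BB=\{x\in\BB_K:\Trd(x\BB)\subset\OO_T\}.
$$

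\begin{theorem}\label{thm:orders}
Suppose that $S$ is normal and integral and that $T\to S$ is
generically \'etale. Then $\CC_0$ is an equivalence from twisted
quaternary forms with discriminant cover $T$, primitive or not, to
self-dual quaternion orders on $T$.
\end{theorem}

\begin{proof}
Let $\BB$ be a quaternionic algebra on $T/S$. By
Corollary~\ref{cor:five} and Proposition~\ref{prop:clifford}(c), its
geometric generic fiber is the even Clifford algebra of a regular form.
So $\BB_K$ is Azumaya over $K'$, the algebra $\BB$ is an order in it,
and $n=\Nrd$.

A quaternion order with $\Nrd(\BB)\subset\OO_T$ has
$\Trd(\BB)\subset\OO_T$, so it is stable under $x\mapsto\bar x$. The
polar form of $\Nrd$ is $\Trd(x\bar y)$. For such an order, (Q3) is
therefore the second condition in the definition of self-duality. Thus
the quaternionic algebras on $T/S$ are exactly the self-dual orders.
Each has a unique orientation by Proposition~\ref{prop:orient}(c), and
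Theorem~\ref{thm:oriented} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:appl}\textup{(b)}]
Since $S$ is regular, $[P]$ vanishes if and only if it vanishes over
$K$ (see Remark~\ref{rem:APS}). Over $K$ it equals
$\cores_{K'/K}[\BB_K]$, by part (a). So the bijection follows from
Theorem~\ref{thm:orders}.

Now let $T$ be normal and let $\BB$ be a quaternion order. Reduced
norms of integral elements are integral, so $\Nrd(\BB)\subset\OO_T$. By
Lemma~\ref{lem:regular}, $\BB$ is self-dual if and only if
$\det\beta$ is a unit. This can be tested at the points of codimension
one of $S$, and hence (Q3) can be tested at those of $T$. At such a
point $\BB$ is free of rank 4 over a discrete valuation ring. If it is
Azumaya, then $\Nrd$ is regular. Conversely, if $\Nrd$ is regular, the
closed fiber is a composition algebra of dimension 4 over a field. It
is then a quaternion algebra by Hurwitz's theorem
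\cite[Thm.~33.17]{KMRT}, so $\BB$ is Azumaya there.
\end{proof}

We end with the case $S=\Spec\Z$. Correspondences between special
classes of quaternary lattices and quaternion orders or ideals are
classical, see Ponomarev \cite{Pon}. The following statement has no
restriction on the form, and is the analogue in rank 4 of the
parametrization of Gross--Lucianovic \cite{GL}.

\begin{cor}
The even Clifford algebra gives a bijection from the
$\GL_4(\Z)\times\{\pm1\}$-orbits of integral quaternary quadratic forms
to the isomorphism classes of triples $(Z,B,n)$, where $Z$ is a
quadratic ring and $(B,n)$ is a quaternionic algebra on $Z/\Z$. The
discriminant of $Z$ is $\det b_q$.
\end{cor}

\begin{proof}
Since $\Br(\Z)=\Pic(\Z)=0$, the orbits are the isomorphism classes of
twisted forms over $\Z$. An algebra with primitive generic fiber has a
unique orientation, by Proposition~\ref{prop:orient}(c). These algebras
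correspond to the nonzero forms by Theorem~\ref{thm:oriented}. Any
other algebra has zero exterior form. Both of its rulings are defined
over $\Z$, since $\Spec\Z$ has no nontrivial \'etale double cover.
Either ruling is an orientation, and either gives the zero form. The
last assertion is Proposition~\ref{prop:clifford}(c).
\end{proof}

\end{document}
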